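\documentclass[a4paper,12pt]{iopart}
\usepackage{iopams}

\newcommand{\diag}{{\rm diag}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\erf}{{\rm erf}}
\newcommand{\Pf}{{\rm Pf}\,}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\W}{{\rm W}}
\newcommand{\rt}{{\rm r}}
\newcommand{\lt}{{\rm l}}
\newcommand{\nf}{n_{\rm f}}
\newcommand{\KFF}{K_{\rm FF}}
\newcommand{\KFB}{K_{\rm FB}}
\newcommand{\KBB}{K_{\rm BB}}
\newcommand{\tq}{\widetilde{q}}
\eqnobysec

\begin{document}

\title[A product formula for Wilson RMT]{A product formula for the joint density and the Pfaffian correlations of Wilson RMT}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kieburg found in 2012 that the unquenched eigenvalue correlation functions of the Hermitian and the non-Hermitian Wilson random matrix are Pfaffians built from two-flavor partition functions. We give a short proof which covers both matrices, any index and any number of flavors. In the exterior algebra the joint probability density splits into commuting factors, with one factor for each orthogonal polynomial and one for each skew-orthogonal pair. Integrating out eigenvalues turns every factor into an exponential, and the exponential of a two-form is a Pfaffian. The part of degree two of the same identity identifies the kernels. No de Bruijn formula, Schur complement, Wick theorem or Fredholm expansion is needed. We also justify the limit of vanishing imaginary increments and restore a contact term missing from one of the non-Hermitian kernels.
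\end{abstract}

\section{Introduction}\label{sec1}

Chiral random matrix theory (RMT) describes the smallest eigenvalues of the Dirac operator of quantum chromodynamics \cite{SV}. Wilson's lattice discretization breaks chiral symmetry, and Wilson RMT accounts for this by two Hermitian blocks on the diagonal of the chiral matrix \cite{DSV,ADSV}. Two spectra are of interest, that of the non-Hermitian matrix $D_\W$ and that of the Hermitian matrix $D_5=\gamma_5D_\W$.

Akemann and Nagao \cite{AN} derived the joint eigenvalue density of $D_5$ for every index $\nu$, and its quenched correlation functions for $\nu=0,1$. The joint density of $D_\W$ is due to Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ1,KVZ2}. Starting from these densities, Kieburg \cite{Kie} obtained the general result. For both matrices, any index and any number of flavors, the correlation functions are quotients of two Pfaffians. The kernels are sums over $\nu$ Hermite polynomials and a family of skew-orthogonal polynomials, and they can be expressed through partition functions with two flavors. This is the theorem we prove here.

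The proof in Ref.~\cite{Kie} rests on two extensions of de Bruijn's integration theorem \cite{dB}, one for each matrix. They produce large bordered Pfaffians, which are reduced by a Schur complement. The kernels are then identified in separate calculations. The method was summarized for general weights by Kanazawa and Kieburg \cite{KK}, and it is related to the Pfaffian formulas for ratios of characteristic polynomials \cite{BS,KG}. There are other routes to Pfaffian correlations. The classical one writes the density as a quaternion determinant and applies Dyson's integration theorem \cite{Dys,Meh,Nag}. Another combines de Bruijn's theorem with the expansion of a Fredholm determinant or Pfaffian \cite{TW,Rai,BSin}, and it also handles two species of particles \cite{RSX}. Sommers and Wieczorek \cite{SW} write the generating functional as a Grassmann integral and expand it with Wick's theorem.

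We need none of these tools. The density is a product of two antisymmetric functions. We give them independent arguments and multiply them in the exterior algebra. In the basis of the polynomials the product splits into factors $X$ and $X'X''+Y$, where all symbols are two-forms of square zero, and a factor which no integration affects. Integrating out eigenvalues replaces each $X$ by $1+X$. The Pfaffian then follows from
\begin{equation}\label{idea}
 1+X=e^X,\qquad (1+X')(1+X'')+Y=e^{X'+X''+Y}.
\end{equation}
Once the chirality is counted as part of an eigenvalue, this one calculation covers $D_5$ and $D_\W$.

Several ingredients are borrowed. The mixed polynomials and the modified two-point weight come from Ref.~\cite{Kie}, although we prove what we need about them. Expanding a two-point weight in the transforms of its skew-orthogonal polynomials is familiar from the classical approach \cite{Meh,Nag}. Anticommuting variables were applied to eigenvalue densities in Refs.~\cite{SW,Sin}, among others, and the splitting into pairs is the one known for paired states of fermions \cite{BM}. Our contribution is to carry out the eigenvalue integrals factor by factor.

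Like Ref.~\cite{Kie}, we take the two joint densities as given and work at finite matrix size. We recover its Pfaffians and its polynomial kernels unchanged. Its expressions in terms of partition functions require a few changes of sign and one additional contact term. We point these out where they occur, referring to the arXiv version.

In Sec.~\ref{sec2} we bring the two densities to a common form. Section~\ref{sec3} contains the product formula and its integration. The main results, Eq.~\eref{main} and the formulas for its kernels, are read off in Sec.~\ref{sec4}, and we conclude in Sec.~\ref{sec5}. In \ref{appA} we justify an interchange of limit and average which was left formal in Ref.~\cite{Kie}. Closed forms of the polynomials and their norms, which the proof does not use, are given in \ref{appB}.

\section{One joint probability density for two random matrices}\label{sec2}

Fix integers $n\geq1$ and $\nu\geq0$, a lattice spacing $a>0$ and real numbers $\mu_\rt,\mu_\lt$. Let
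\begin{equation}\label{model}
 \fl D_\W=\left(\begin{array}{cc} A & W \\ -W^\dagger & B\end{array}\right),\qquad D_5=\gamma_5D_\W,\qquad\gamma_5=\diag(1_L,-1_{L+\nu}),
\end{equation}
where $A$ and $B$ are Hermitian of sizes $L$ and $L+\nu$ and $W$ is complex. The probability density is
\begin{equation}\label{gauss}
 \fl P\propto\exp\left[-\frac{n}{2a^2}(\tr A^2+\tr B^2)-n\tr WW^\dagger+\mu_\rt\tr A+\mu_\lt\tr B\right].
\end{equation}
The ensemble of interest has $L=n$. Its kernels involve other values of $L$ with the same parameters in the exponent, so we keep $L$ free. We write $\langle\ldots\rangle_L$ for the average and $M=2L+\nu$ for the matrix size. The letter $D$ stands for either matrix. Upper signs refer to $D_\W$ and lower signs to $D_5$.

The eigenvalues are almost surely simple. A real eigenvalue of $D_\W$ with eigenvector $\psi$ is labelled r if $\psi^\dagger\gamma_5\psi>0$ and l if $\psi^\dagger\gamma_5\psi<0$. In each complex conjugate pair an independent fair coin decides which member is labelled r and which l. Let $z=x+\imath y$, $d[z]=dx\,dy$ and $V(z_1,\ldots,z_M)=\prod_{i<j}(z_j-z_i)$. The joint densities of $D_5$ \cite{AN} and of $D_\W$ \cite{KVZ2} are
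\begin{eqnarray}
 \fl p_5\propto V(x)\,\Pf\left[\begin{array}{cc} g_2^{(-)}(x_i,x_j) & x_i^{j-1}g_1(x_i) \\ -x_j^{i-1}g_1(x_j) & 0\end{array}\right],\label{p5}\\
 \fl p_\W\propto V(z^{(\rt)},z^{(\lt)})\det\left[\begin{array}{c} g_2^{(+)}(z_i^{(\rt)},z_j^{(\lt)}) \\ (x_j^{(\lt)})^{i-1}g_1(x_j^{(\lt)})\delta(y_j^{(\lt)})\end{array}\right].\label{pW}
\end{eqnarray}
The blocks of the Pfaffian have sizes $M$ and $\nu$. The blocks of the determinant have $L$ and $\nu$ rows. The weights are
\begin{eqnarray}
 \fl g_1(x)=\exp\left[-\frac{n}{2a^2}x^2\pm\mu_\lt x\right],\label{g1}\\
 \fl g_2^{(-)}(x_1,x_2)=w_-(x_1,x_2)\left[\erf(\alpha_-(x_1-x_2)-\beta_-)+\erf(\alpha_-(x_1-x_2)+\beta_-)\right],\label{g2m}\\
 \fl g_2^{(+)}(z_1,z_2)=w_+(x_1,x_2)\left[\sign(x_1-x_2)-\erf(\alpha_+(x_1-x_2)-\beta_+)\right]\delta(y_1)\delta(y_2)\nonumber\\
 +\,g_{\rm c}(z_1)\delta(x_1-x_2)\delta(y_1+y_2),\label{g2p}
\end{eqnarray}
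with $g_{\rm c}(z)=-2\imath\,\sign(y)\,w_+(z,z^*)$, $\alpha_\pm=\sqrt{n(1\pm a^2)}/(2a)$, $\beta_\pm=(\mu_\rt\mp\mu_\lt)/(4\alpha_\pm)$ and
\begin{equation}
 \fl w_\pm(z_1,z_2)=\exp\left[-\frac{n}{4a^2}(z_1+z_2)^2\pm\frac{n}{4}(z_1-z_2)^2+\frac{\mu_\rt\pm\mu_\lt}{2}(z_1+z_2)\right].
\end{equation}
The formulas of Refs.~\cite{AN,KVZ2} take this form after a shift and a rescaling of the matrix. Reference~\cite{AN} treats $a<1$. Divided by the constant $\alpha_-e^{-\beta_-^2}$, the weight $g_2^{(-)}$ is analytic in $a>0$, so Eq.~\eref{p5} extends to all $a$. At $a=1$ this rescaled weight is understood. All weights have Gaussian decay.

\subsection{The common form}\label{sec2.1}

We call an antisymmetric function of $k$ arguments a $k$-form. The exterior product $F\wedge F'$ is the signed sum over all ways of distributing the arguments between $F$ and $F'$, keeping their order within each factor. It is associative, one-forms anticommute, and forms of even degree commute with everything. We omit the wedge between even forms. For one-forms $u_i$ and a two-form $K$, the definitions of determinant and Pfaffian read
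\begin{equation}\label{detpf}
 \fl (u_1\wedge\cdots\wedge u_k)(s_1,\ldots,s_k)=\det[u_i(s_j)],\qquad e^K(s_1,\ldots,s_{2k})=\Pf[K(s_i,s_j)].
\end{equation}
A sum of forms of different degrees is always evaluated on its part of the appropriate degree. We abbreviate the last Pfaffian by $\Pf K(s_1,\ldots,s_{2k})$.

Let $q_0,\ldots,q_{\nu-1}$ be the first monic orthogonal polynomials of $g_1$, which are shifted Hermite polynomials, and let $h_i=\int dx\,q_i^2g_1$. For $D_5$ we set
\begin{equation}
 E=\mathbb{R},\qquad g=g_2^{(-)},\qquad\varphi_i=q_ig_1/h_i\quad(i<\nu).
\end{equation}
For $D_\W$ the space $E$ consists of two copies of $\mathbb{C}$, with points $z^\rt$ and $z^\lt$, and we set
\begin{equation}\label{gplus}
 \fl g(z_1^\rt,z_2^\lt)=-g(z_2^\lt,z_1^\rt)=g_2^{(+)}(z_1,z_2),\qquad\varphi_i(z^\lt)=q_i(x)g_1(x)\delta(y)/h_i\quad(i<\nu).
\end{equation}
Here $g$ vanishes on equal labels and $\varphi_i(z^\rt)=0$ for $i<\nu$. Integration over $E$ includes the sum over the label, and polynomials ignore the label.

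For both matrices the symmetric density of the eigenvalues $\xi\in E^M$ is now
\begin{equation}\label{pL}
 p_L(\xi)=\frac{V(\xi)\Pi(\xi)}{M!\,Z_L},\qquad\Pi=\varphi_0\wedge\cdots\wedge\varphi_{\nu-1}\wedge e^g,
\end{equation}
with a constant $Z_L\neq0$. Indeed, the passage from $x^ig_1$ to $q_ig_1/h_i$ is triangular and only changes the normalization. After this step the terms of $\Pi$ are, up to a common sign, the terms of the Pfaffian~\eref{p5}. For $D_\W$ each factor $g$ takes one argument of each label and each $\varphi_i$ takes an l. Hence $\Pi$ vanishes unless exactly $L$ labels are r, and then its terms are those of the determinant~\eref{pW}.

\subsection{The correlation functions}\label{sec2.2}

Let $N=2n+\nu$ and $k\leq N$. The $k$-point correlation function with $N_{\rm f}$ flavors is
\begin{equation}\label{Rk}
 \fl R_k(\eta_1,\ldots,\eta_k)=\frac{N!}{(N-k)!}\int\limits_{E^{N-k}}d\xi\,p_n(\xi,\eta)\,\frac{\prod_{f=1}^{N_{\rm f}}\det(D-m_f)}{\langle\prod_{f=1}^{N_{\rm f}}\det(D-m_f)\rangle_n}.
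\end{equation}
In the numerator $D$ has the eigenvalues $(\xi,\eta)$, and the denominator is assumed to be non-zero. The numbers $-m_f$ are the quark masses for $D_\W$ and the axial masses for $D_5$. If $k_\rt$ of the points $\eta_i$ are labelled r and $k_\lt$ are labelled l, then $R_k$ is the $(k_\rt,k_\lt)$-point function of $D_\W$.

Weights and correlation functions are measures, which we write as densities. In each term below a variable enters at most one weight, so the Dirac delta functions cause no ambiguity.

\section{The product formula and some of its consequences}\label{sec3}

In subsection~\ref{sec3.1} we choose a basis of polynomials. The density is factorized in subsection~\ref{sec3.2} and integrated in subsection~\ref{sec3.3}. In subsection~\ref{sec3.4} we express the resulting kernels as random matrix averages.

\subsection{The polynomials and their duals}\label{sec3.1}

Square brackets denote integration against polynomials, for example $g[u,v]=\int d\xi\,d\eta\,u(\xi)v(\eta)g(\xi,\eta)$. A dot marks an argument that is left free. We abbreviate $j'=\nu+2j$ and $j''=\nu+2j+1$.

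We continue $q_0,\ldots,q_{\nu-1}$ by any monic polynomials $q_k$ of degree $k$ with
\begin{equation}\label{orth}
 \fl\varphi_i[q_k]=\delta_{ik}\quad(i<\nu),\qquad g[q_{j'},q_{k''}]=o_j\delta_{jk},\qquad g[q_{j'},q_{k'}]=g[q_{j''},q_{k''}]=0.
\end{equation}
They are obtained by applying the skew Gram--Schmidt procedure, pair by pair, to the Hermite polynomials of degree at least $\nu$. The procedure continues as long as the norms $o_j$ are non-zero. Once $L$ pairs have been constructed, we have $V(\xi)=\det[q_{i-1}(\xi_j)]$, and Eqs.~\eref{detpf} and \eref{orth} give
\begin{equation}\label{ZL}
 Z_L=\Pi[q_0,\ldots,q_{M-1}]=o_0\cdots o_{L-1}.
\end{equation}
Since $Z_L\neq0$, it never stops.

Next we choose a modified weight
\begin{equation}\label{G}
 \fl G=g+\sum_{i<\nu}\varphi_i\wedge c_i\qquad{\rm with}\qquad G[q_i,q_k]=0\quad{\rm for}\ i<\nu\ {\rm and\ all}\ k,
\end{equation}
where the $c_i$ are measures with finite moments. One solution is $G[u,v]=g[Tu,Tv]$ for all test functions $u,v$, with $Tu=u-\sum_{i<\nu}\varphi_i[u]q_i$. Any solution will do, so the weights $G_2^{(\pm)}$ of Ref.~\cite{Kie} are covered. On the polynomials $q_k$ with $k\geq\nu$ the forms $G$ and $g$ agree. Therefore the definitions
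\begin{equation}\label{dual}
 \tq_k=G[q_k,\cdot\,],\qquad\varphi_{j'}=-\tq_{j''}/o_j,\qquad\varphi_{j''}=\tq_{j'}/o_j
\end{equation}
extend the $\varphi_i$ to a system with $\varphi_i[q_k]=\delta_{ik}$ for all $i$ and $k$.

Finally we remove from $G$ everything that polynomials of degree less than $M$ can detect,
\begin{equation}\label{I}
 \fl I=G-\sum_{i<\nu}\varphi_i\wedge\tq_i-\sum_{j<L}o_j\,\varphi_{j'}\wedge\varphi_{j''},\qquad I[q_k,\cdot\,]=0\quad(k<M).
\end{equation}
The second equation holds because exactly one of the subtracted terms survives the integration against $q_k$, and this term gives $\tq_k$.

\subsection{The product formula}\label{sec3.2}

The factor $\varphi_0\wedge\cdots\wedge\varphi_{\nu-1}$ in $\Pi$ annihilates every term containing a $\varphi_i$ with $i<\nu$. Hence we may replace $g$ by $I+\sum_{j<L}o_j\varphi_{j'}\wedge\varphi_{j''}$, and
\begin{equation}\label{Piprod}
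 \Pi=\varphi_0\wedge\cdots\wedge\varphi_{\nu-1}\wedge e^I\prod_{j<L}(1+o_j\,\varphi_{j'}\wedge\varphi_{j''}).
\end{equation}

From now on forms have arguments of two kinds, and they are antisymmetric in all of them together. A \emph{fermionic} argument is a complex number $z$. A \emph{bosonic} argument is a point of $E$ marked by a hat, $\widehat\xi$. The names anticipate subsection~\ref{sec3.4}. The polynomials $q_0,\ldots,q_{M-1}$ are one-forms which vanish on bosonic arguments. The forms $\varphi_i$, $I$ and $\Pi$ vanish as soon as one argument is fermionic. Let
\begin{equation}\label{Omega}
 \fl\Omega=\frac{1}{Z_L}\,q_{M-1}\wedge\cdots\wedge q_0\wedge\Pi,\qquad\Omega(z_M,\ldots,z_1,\widehat\xi_1,\widehat\xi_2,\ldots)=\frac{V(z)\Pi(\xi)}{Z_L}.
\end{equation}
We introduce the two-forms
\begin{equation}
 X_i=q_i\wedge\varphi_i,\qquad Y_j=q_{j''}\wedge q_{j'}/o_j.
\end{equation}
Removing neighboring factors from the middle, which costs no sign, we find
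\begin{eqnarray}
 q_{\nu-1}\wedge\cdots\wedge q_0\wedge\varphi_0\wedge\cdots\wedge\varphi_{\nu-1}=X_0\cdots X_{\nu-1},\nonumber\\
 q_{j''}\wedge q_{j'}\wedge(1+o_j\,\varphi_{j'}\wedge\varphi_{j''})=o_j\,(Y_j+X_{j'}X_{j''}).\nonumber
\end{eqnarray}
Together with Eqs.~\eref{ZL} and \eref{Piprod} this gives the product formula
\begin{equation}\label{product}
 \Omega=e^I\prod_{i<\nu}X_i\prod_{j<L}(X_{j'}X_{j''}+Y_j).
\end{equation}

\subsection{Integration of the factors}\label{sec3.3}

Integrating out one eigenvalue is the operation
\begin{equation}
 (CF)(\ldots)=\int_Ed\xi\,F(\xi,\widehat\xi,\ldots).
\end{equation}
Let $\partial_iF$ be the coefficient of $q_i(z)$ in $F(z,\ldots)$, and let $\iota_iF=\int d\xi\,q_i(\xi)F(\widehat\xi,\ldots)$. Then $C=\sum_{i<M}\iota_i\partial_i$. Each of the maps $\partial_i$ and $\iota_i$ applies a linear functional to the first argument. Such maps anticommute and obey the Leibniz rule with signs. In particular
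\begin{equation}
 e^C=\prod_{i<M}(1+\iota_i\partial_i).
\end{equation}

Among the building blocks $q_k$, $\varphi_k$ and $I$, the map $\partial_i$ sends $q_i$ to $1$ and annihilates all others. By Eqs.~\eref{dual} and \eref{I}, the map $\iota_i$ sends $\varphi_i$ to $1$ and annihilates all others. In the product~\eref{product} the block $\varphi_i$ occurs only in $X_i$, and $\iota_i\partial_iX_i=1$. Thus $1+\iota_i\partial_i$ replaces $X_i$ by $1+X_i$ and changes nothing else, so that
\begin{equation}
 e^C\Omega=e^I\prod_{i<\nu}(1+X_i)\prod_{j<L}\left[(1+X_{j'})(1+X_{j''})+Y_j\right].
\end{equation}
The products $X_i^2$, $Y_j^2$, $X_{j'}Y_j$ and $X_{j''}Y_j$ vanish, since each contains a polynomial twice. Hence Eq.~\eref{idea} applies, and
\begin{equation}\label{exp}
 e^C\Omega=e^K,\qquad K=I+\sum_{i<M}X_i+\sum_{j<L}Y_j.
\end{equation}

We evaluate this identity on $k_1\leq M$ fermionic and $k_2$ bosonic arguments, with $k_1+k_2$ even. The form $\Omega$ needs exactly $M$ fermionic arguments, so only $C^{M-k_1}/(M-k_1)!$ contributes on the left. The inserted pairs $(\xi_i,\widehat\xi_i)$ can be nested into the order of Eq.~\eref{Omega} without a sign. The result is
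\begin{eqnarray}
 \fl\frac{1}{(M-k_1)!\,Z_L}\int\limits_{E^{M-k_1}}d\xi\,V(\xi,z_1,\ldots,z_{k_1})\,\Pi(\xi,\eta_1,\ldots,\eta_{k_2})\nonumber\\
 =\Pf K(z_{k_1},\ldots,z_1,\widehat\eta_1,\ldots,\widehat\eta_{k_2}).\label{master}
\end{eqnarray}
The two-form $K$ has the components $\KFF(z_1,z_2)=K(z_1,z_2)$, $\KFB(z,\eta)=K(z,\widehat\eta)$ and $\KBB(\eta_1,\eta_2)=K(\widehat\eta_1,\widehat\eta_2)$. By Eq.~\eref{dual} they are
\begin{eqnarray}
 \fl\KFF(z_1,z_2)=\sum_{j<L}\frac{q_{j''}(z_1)q_{j'}(z_2)-q_{j'}(z_1)q_{j''}(z_2)}{o_j},\label{KFF}\\
 \fl\KFB(z,\eta)=\sum_{i<\nu}q_i(z)\varphi_i(\eta)+\sum_{j<L}\frac{q_{j''}(z)\tq_{j'}(\eta)-q_{j'}(z)\tq_{j''}(\eta)}{o_j},\label{KFB}\\
 \fl\KBB(\eta_1,\eta_2)=G(\eta_1,\eta_2)+\sum_{i<\nu}(\tq_i\wedge\varphi_i)(\eta_1,\eta_2)+\sum_{j<L}\frac{(\tq_{j''}\wedge\tq_{j'})(\eta_1,\eta_2)}{o_j}.\label{KBB}
\end{eqnarray}
Equation~\eref{master} with $k_1+k_2=2$ shows that they do not depend on the choice of the polynomials or of $G$.

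\subsection{The kernels as random matrix averages}\label{sec3.4}

For a matrix $D$ with eigenvalues $\xi_j\in E$ we define the measure
\begin{equation}\label{b}
 b(\eta)=\sum_j\frac{\delta(\eta-\xi_j)}{\prod_{i\neq j}(\xi_i-\xi_j)}
\end{equation}
on $E$. It collects the partial fraction coefficients of the bosonic determinant $1/\det(D-z)$. In the three cases $(k_1,k_2)=(2,0),(1,1),(0,2)$ of Eq.~\eref{master} we give $V$ the same arguments as $\Pi$, by means of
\begin{eqnarray}
 V(\xi,z_2,z_1)=V(\xi)\,(z_1-z_2)\prod_i(\xi_i-z_1)(\xi_i-z_2),\nonumber\\
 V(\xi,z)=V(\xi,\eta)\prod_i\frac{\xi_i-z}{\xi_i-\eta},\nonumber\\
 V(\xi)=\frac{V(\xi,\eta_1,\eta_2)}{(\eta_2-\eta_1)\prod_i(\xi_i-\eta_1)(\xi_i-\eta_2)}.\nonumber
\end{eqnarray}
The divisions are allowed because $\Pi$ gives no mass to coinciding eigenvalues. The integrands now contain $p_{L-1}$, $p_L$ and $p_{L+1}$, respectively. With $Z_{L+1}=o_LZ_L$ we obtain
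\begin{eqnarray}
 \KFF(z_1,z_2)=\frac{z_1-z_2}{o_{L-1}}\left\langle\det(D-z_1)\det(D-z_2)\right\rangle_{L-1},\label{avFF}\\
 \KFB(z,\eta)=\left\langle\frac{\det(D-z)}{\eta-z}\,b(\eta)\right\rangle_L,\label{avFB}\\
 \KBB(\eta_1,\eta_2)=o_L\left\langle(\eta_1-\eta_2)\,b(\eta_1)b(\eta_2)\right\rangle_{L+1}.\label{avBB}
\end{eqnarray}
The sums in $b$ supply the factors $M$ and $(M+2)(M+1)$ in the last two lines, and $\eta_1-\eta_2$ removes the diagonal of the double sum. In Ref.~\cite{Kie}, Eq.~\eref{avFF} is printed with the opposite sign. The sign can be checked at $L=1$, $\nu=0$, where Eq.~\eref{KFF} gives $(z_1-z_2)/o_0$.

\section{The correlation functions of Wilson RMT}\label{sec4}

Let $N_{\rm f}=2\nf$ be even and the $m_f$ distinct. We put $L=n+\nf$, so that $M=N+2\nf$, and choose $z=(\eta_1,\ldots,\eta_k,m_{2\nf},\ldots,m_1)$ and $k_2=k$ in Eq.~\eref{master}. Splitting off the masses from the Vandermonde determinant turns its left hand side into
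\[
 \frac{Z_n}{Z_L}\,V(m_{2\nf},\ldots,m_1)\,\Big\langle\prod_f\det(D-m_f)\Big\rangle_n\,R_k(\eta).
\]
We divide by the case $k=0$ and arrive at the main result for both matrices,
\begin{equation}\label{main}
 R_k(\eta_1,\ldots,\eta_k)=\frac{\Pf K(\eta_1,\widehat\eta_1,\ldots,\eta_k,\widehat\eta_k,m_1,\ldots,m_{2\nf})}{\Pf K(m_1,\ldots,m_{2\nf})}.
\end{equation}
The kernels are given by Eqs.~(\ref{KFF}--\ref{KBB}), and equally by Eqs.~(\ref{avFF}--\ref{avBB}), with $L=n+\nf$.

Coinciding masses follow by continuity. For $2\nf-1$ flavors we send $m_{2\nf}$ to infinity, which removes this flavor from Eq.~\eref{Rk}. The coefficient of $m^{M-1}$ in $K(m,\cdot\,)$ is $(q_{M-2}+\tq_{M-2})/o_{L-1}$. Hence Eq.~\eref{main} remains true if the last row of both Pfaffians is replaced by $q_{M-2}$ at fermionic arguments and by $\tq_{M-2}$ at bosonic ones, and the last column accordingly.

It remains to express $b$ through bosonic flavors with an imaginary increment. Let $\Gamma=1$ for $D_5$ and $\Gamma=\gamma_5$ for $D_\W$, and define
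\begin{equation}\label{beps}
 \fl b_\varepsilon(x)=\frac{1}{\pi}\,\IM\frac{1}{\det(D-x-\imath\varepsilon\Gamma)},\qquad b_0(x)=\sum_{\xi_j\ {\rm real}}\frac{\chi_j\,\delta(x-\xi_j)}{\prod_{i\neq j}(\xi_i-\xi_j)}.
\end{equation}
Here $\chi_j=1$ for $D_5$. For $D_\W$ we set $\chi_j=1$ for the label r and $\chi_j=-1$ for the label l. In \ref{appA} we show that, as the increments decrease to zero,
\begin{equation}\label{limits}
 \fl\langle\det(D-z)\,b_\varepsilon(x)\rangle\to\langle\det(D-z)\,b_0(x)\rangle,\qquad\langle b_{\varepsilon_1}(x_1)b_{\varepsilon_2}(x_2)\rangle\to\langle b_0(x_1)b_0(x_2)\rangle.
\end{equation}
These limits and those below are weak. The test functions are continuous with compact support in $\mathbb{R}$ and in $\{x_1\neq x_2\}$, respectively. This determines the kernels, since $\KBB$ has no mass on the diagonal.

\subsection{The Hermitian matrix $D_5$}\label{sec4.1}

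Moving the bosonic arguments in Eq.~\eref{main} to the front gives
\begin{equation}\label{main5}
 \fl R_k(x)=\frac{(-1)^{k(k+1)/2}}{\Pf[\KFF(m_i,m_j)]}\,\Pf\left[\begin{array}{c|c|c}\KBB(x_i,x_j) & -\KFB(x_j,x_i) & -\KFB(m_j,x_i)\\ \hline \KFB(x_i,x_j) & \KFF(x_i,x_j) & \KFF(x_i,m_j)\\ \hline \KFB(m_i,x_j) & \KFF(m_i,x_j) & \KFF(m_i,m_j)\end{array}\right].
\end{equation}
This is the result of Ref.~\cite[Sec.~4.1]{Kie}, where $\KBB$, $\KFB$ and $\KFF$ are called $K_1^{(-)}$, $K_2^{(-)}$ and $K_3^{(-)}$. The weight used there is $G[u,v]=g[Tu,Tv]$, for which the first sum in Eq.~\eref{KBB} vanishes.

The kernel $\KFF$ is given by the partition function~\eref{avFF} with two fermionic flavors. Since $b=b_0$ for $D_5$, Eqs.~\eref{avFB}, \eref{avBB} and \eref{limits} give the other two,
\begin{eqnarray}
 \KFB(z,x)=\frac{1}{x-z}\lim_{\varepsilon\to0}\left\langle\det(D_5-z)\,b_\varepsilon(x)\right\rangle_L,\label{FB5}\\
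 \KBB(x_1,x_2)=o_L(x_1-x_2)\lim_{\varepsilon_1,\varepsilon_2\to0}\left\langle b_{\varepsilon_1}(x_1)b_{\varepsilon_2}(x_2)\right\rangle_{L+1}.\label{BB5}
\end{eqnarray}
The first has one fermionic and one bosonic flavor, and the second has two bosonic flavors.

\subsection{The non-Hermitian matrix $D_\W$}\label{sec4.2}

Resolving the labels splits the three kernels into six,
\begin{eqnarray}
 \fl K_1(z_1,z_2)=\KBB(z_1^\rt,z_2^\rt),\qquad K_2(z_1,z_2)=\KBB(z_2^\rt,z_1^\lt),\nonumber\\
 \fl K_3(z_1,z_2)=-\KFB(z_1,z_2^\rt),\qquad K_4(z_1,z_2)=\KBB(z_1^\lt,z_2^\lt),\nonumber\\
 \fl K_5(z_1,z_2)=\KFB(z_1,z_2^\lt),\qquad K_6(z_1,z_2)=\KFF(z_1,z_2).\label{six}
\end{eqnarray}
These are the kernels $K_1^{(+)},\ldots,K_6^{(+)}$ of Ref.~\cite[Sec.~4.2]{Kie}, whose left and right transforms of $q_k$ are $\tq_k(z^\lt)$ and $-\tq_k(z^\rt)$. To obtain the arrangement of the Pfaffian used there, exchange $\eta_i$ with $\widehat\eta_i$ in Eq.~\eref{main} and multiply the bosonic rows and columns by $-1$. The two factors $(-1)^k$ cancel.

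The kernel $K_6$ is again given by Eq.~\eref{avFF}. Now let $\eta_1$ carry the label r in Eq.~\eref{master}, with $k_1+k_2=2$. By Eq.~\eref{gplus} it can enter $\Pi$ only through a factor $g$. Its partner in this factor is either $\eta_2$ or one of the $M-k_1$ integration variables, all of which contribute equally. The remaining integral is again of the form~\eref{master}, so that
\begin{eqnarray}
 \KFB(z,\eta_1)=\int_Ed\xi\,\KFF(z,\xi)\,g(\xi,\eta_1),\nonumber\\
 \KBB(\eta_1,\eta_2)=g(\eta_1,\eta_2)+\int_Ed\xi\,g(\xi,\eta_1)\,\KFB(\xi,\eta_2).\nonumber
\end{eqnarray}
With $\Delta K_2=K_2+K_1$ and $\Delta K_5=K_5+K_3$ these relations read
\begin{eqnarray}
 K_3(z_1,z_2)=\int d[z]\,K_6(z_1,z)\,g_2^{(+)}(z_2,z),\label{K3}\\
 K_1(z_1,z_2)=\int d[z]\,g_2^{(+)}(z_1,z)\,K_3(z,z_2),\label{K1}\\
 \Delta K_2(z_1,z_2)=g_2^{(+)}(z_2,z_1)-\int d[z]\,g_2^{(+)}(z_2,z)\,\Delta K_5(z,z_1).\label{K2}
\end{eqnarray}

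The last two kernels follow from the difference $b(z^\rt)-b(z^\lt)$, in which each eigenvalue is weighted by $\chi_j$. For a non-real eigenvalue the average of $\chi_j$ over the coin is zero. What remains of the difference is $b_0(x)\delta(y)$, and Eqs.~\eref{avFB} and \eref{limits} yield
\begin{equation}\label{K5}
 \Delta K_5(z_1,z_2)=\frac{\delta(y_2)}{z_1-x_2}\lim_{\varepsilon\to0}\left\langle\det(D_\W-z_1)\,b_\varepsilon(x_2)\right\rangle_L.
\end{equation}
Taking the difference in both arguments of $\KBB$ gives
\begin{equation}\label{DK4}
 \fl\Delta K_4(z_1,z_2)=K_4(z_1,z_2)+\Delta K_2(z_1,z_2)-\Delta K_2(z_2,z_1)-K_1(z_1,z_2).
\end{equation}
For $i\neq j$ the product $\chi_i\chi_j$ averages to zero over the coins unless both eigenvalues are real or they form a conjugate pair. The first case is covered by Eq.~\eref{limits}. The second is the part of $\Delta K_4$ concentrated on $z_2=z_1^*$. It comes from $g$ alone, because by Eq.~\eref{KBB}, with $G[u,v]=g[Tu,Tv]$, the difference $\KBB-g$ is a finite sum of products of one-variable measures without atoms. Since $g_{\rm c}(z^*)=-g_{\rm c}(z)$, we find
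\begin{eqnarray}
 \fl\Delta K_4(z_1,z_2)=o_L(x_1-x_2)\,\delta(y_1)\delta(y_2)\lim_{\varepsilon_1,\varepsilon_2\to0}\left\langle b_{\varepsilon_1}(x_1)b_{\varepsilon_2}(x_2)\right\rangle_{L+1}\nonumber\\
 -\,2g_{\rm c}(z_1)\,\delta(x_1-x_2)\delta(y_1+y_2).\label{K4}
\end{eqnarray}
Equations~\eref{avFF} and (\ref{K3}--\ref{K4}) express all six kernels through two-flavor partition functions.

In Ref.~\cite{Kie} the two terms $\Delta K_2$ of Eq.~\eref{DK4} are printed with the opposite signs, and the second line of Eq.~\eref{K4} is absent. This line is needed with either choice of signs. The combination contains $\pm[g_2^{(+)}(z_2,z_1)-g_2^{(+)}(z_1,z_2)]$, and nothing else in it has mass on conjugate pairs.

\section{Conclusions}\label{sec5}

The Pfaffian structure of both Wilson ensembles is contained in the identity $e^C\Omega=e^K$, whose proof reduces to one orthogonal polynomial and one skew-orthogonal pair. Evaluated on eigenvalues and masses it gives the unquenched correlation functions~\eref{main}. Evaluated on two arguments it gives the two-flavor partition functions. The index only determines how many factors of the first kind there are, and the two ensembles differ only in the space $E$ and the weights on it.

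The proof of Eq.~\eref{master} uses nothing but the form~\eref{pL}, finite moments and non-zero normalization constants. It therefore applies to other ensembles of this form, such as the one of Ref.~\cite{KK} in the squared singular values. For $L=0$ the kernel $\KFF$ vanishes, and Eq.~\eref{master} becomes the determinantal formula of the Gaussian unitary ensemble. We have not computed the microscopic limits of the kernels. Since the size of the Pfaffians in Eq.~\eref{main} does not depend on $n$, the structure persists in any limit in which the rescaled kernels converge and the denominator stays non-zero.

\appendix

\section{Derivation of Eq.~\eref{limits}}\label{appA}

We write $H=D_5$, so that $D=\Gamma H$, and denote the Gaussian density by $P(H)$. We indicate the matrix in $b_0(x;H)$. The idea is to absorb the imaginary increments into $P$.

First we need a dominating function. Let $d_j=\prod_{i\neq j}|\xi_i-\xi_j|$. The sums
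\begin{equation}\label{S}
 S_1=\sum_j\frac{1}{d_j},\qquad S_2=\sum_{i\neq j}\frac{|\xi_i-\xi_j|}{d_id_j}
\end{equation}
have finite averages, because $V$ cancels the denominators. They are homogeneous functions of $H$. By scaling they are therefore integrable against every Gaussian.

Let $p(x,t)=\det(D-x-t\Gamma)=\det\Gamma\det(H-x\Gamma-t)$. For real $x$ its roots in $t$ are real. For almost every $H$ they are simple except at finitely many $x$. Partial fractions in $t$ give
\begin{equation}\label{poisson}
 \fl b_\varepsilon(x)=-\sum_{t:\,p(x,t)=0}\frac{\delta_\varepsilon(t)}{\partial_tp(x,t)}=\int dt\,\delta_\varepsilon(t)\,\sigma(x,t),\qquad\sigma=-\sign(\partial_tp)\,\delta(p),
\end{equation}
where $\delta_\varepsilon(t)=\varepsilon/[\pi(t^2+\varepsilon^2)]$. Up to a sign the sum is a divided difference of order $M-1$, and such a difference is bounded by the supremum of the $(M-1)$th derivative. We may thus multiply $\delta_\varepsilon$ by a fixed smooth cutoff equal to $1$ near $t=0$. This changes $b_\varepsilon$ by $O(\varepsilon)$, uniformly in $x$ and $H$.

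Now restrict $\sigma$ to a line $t=c+sx$ with $|s|\leq1/2$. With $R=(1+s\Gamma)^{1/2}$ and $H'=R^{-1}(H-c)R^{-1}$ we have $H-x\Gamma-t=R(H'-x\Gamma)R$, so $p(x,c+sx)=(\det R)^2\det(\Gamma H'-x)$. Consider a simple real root, with eigenvector $\psi$ of $\Gamma H'$. There the adjugate of $H-x\Gamma-t$ is proportional to $vv^\dagger$, where $v=R^{-1}\psi$. Hence $\partial_tp$ and the derivative of $p$ along the line are the same non-zero multiple of $v^\dagger v$ and of $v^\dagger(\Gamma+s)v=\psi^\dagger\Gamma\psi$, respectively. Their relative sign is $\chi_j$, and
\begin{equation}\label{line}
 \sigma(x,c+sx)=(\det R)^{-2}\,b_0(x;H').
\end{equation}

For one bosonic flavor we use the horizontal lines $s=0$, $c=t$. For two flavors we use the line through $(x_1,t_1)$ and $(x_2,t_2)$, and choose the cutoff so narrow that $|s|\leq1/2$ on the support of the test function. In both cases we evaluate the delta functions by the $x$-integrations at a fixed line. This omits only configurations in which the line is tangent to the curve $p=0$ at one of the marked points, and these form a null set. Indeed, for almost every $H$ only finitely many points have a horizontal tangent, and a tangent with $|s|\leq1/2$ meets the curve in at most $M$ points. Changing variables from $H$ to $H'$, we obtain the identities of measures
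\begin{eqnarray}
 \fl\langle\det(D-z)\,\sigma(x,t)\rangle=\int dH'\,P(H'+t)\det(\Gamma H'+t\Gamma-z)\,b_0(x;H'),\label{one}\\
 \fl\langle\sigma(x_1,t_1)\sigma(x_2,t_2)\rangle=\int dH'\,J(s)P(RH'R+c)\,b_0(x_1;H')\,b_0(x_2;H').\label{two}
\end{eqnarray}
The factor $J(s)$ is the Jacobian times $(\det R)^{-4}$. It is continuous and $J(0)=1$.

On the right hand sides the variables $t$ enter only through continuous factors. On the support of the cutoff these are bounded by a fixed Gaussian in $H'$. Integration against the truncated $\delta_\varepsilon$ therefore converges to the value at $t=0$, or at $t_1=t_2=0$. Dominated convergence applies with $S_1$ in Eq.~\eref{one}, and with $S_2$ in Eq.~\eref{two}, where $|x_1-x_2|$ is bounded below. Finally, Eq.~\eref{one} with absolute values and without the determinant shows that $\langle\int dx\,|b_\varepsilon|\rangle$ stays bounded after truncation. Hence the errors $O(\varepsilon)$ vanish in both limits, which proves Eq.~\eref{limits}.

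\section{Closed forms of the polynomials and their norms}\label{appB}

Let $z_\rt=a^2\mu_\rt/n$, $z_\lt=\pm a^2\mu_\lt/n$, $\tau=(a^2\pm1)/n$ and ${\cal H}=\exp[-a^2\partial_z^2/(2n)]$. In terms of the Laguerre polynomials $L_j^{(\nu)}$, a solution of Eq.~\eref{orth} is
\begin{equation}\label{explicit}
 \fl q_{j'}={\cal H}u_j,\qquad q_{j''}={\cal H}(zu_j),\qquad u_j=j!\,\tau^j(z-z_\lt)^\nu L_j^{(\nu)}\left(-\frac{(z-z_\rt)(z-z_\lt)}{\tau}\right),
\end{equation}
understood as a limit at $\tau=0$. For $D_5$ and $\nu=0$ these are the Gaussian transforms found in Ref.~\cite{AN}. The first condition in Eq.~\eref{orth} holds because ${\cal H}(z-z_\lt)^i$ is the Hermite polynomial of $g_1$ of degree $i$, and $u_j$ is divisible by $(z-z_\lt)^\nu$.

For the other conditions we use that $g$ does not depend on $L$ or $\nu$. Equation~\eref{pL} for a $2\times2$ matrix $D$, with $L=1$, $\nu=0$ and eigenvalues $z_1,z_2$, states that
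\begin{equation}
 g[u,v]=g[1,z]\,\langle F_{u,v}\rangle,\qquad F_{u,v}=\frac{u(z_1)v(z_2)-v(z_1)u(z_2)}{z_2-z_1}.
\end{equation}
Here $F_{u,v}$ is a polynomial in the entries $D_{ij}$. Its Gaussian average is obtained by applying $\exp[a^2\nabla^2/(2n)-\tau\partial_{12}\partial_{21}]$ at $D=\diag(z_\rt,z_\lt)$, where $\nabla^2=\partial_{11}^2+\partial_{22}^2+2\partial_{12}\partial_{21}$. By the formula for the radial Laplacian in three dimensions, $\nabla^2$ acts on the numerator of $F_{u,v}$ as $\partial_{z_1}^2+\partial_{z_2}^2$. The first term in the exponent thus undoes ${\cal H}$. The second replaces $(D_{12}D_{21})^k$ by $k!(-\tau)^k$. Therefore
\begin{equation}
 g[{\cal H}u,{\cal H}v]=g[1,z]\int_0^\infty d\rho\,e^{-\rho}F_{u,v},
\end{equation}
where $z_1,z_2$ are now the roots of $(z-z_\rt)(z-z_\lt)=-\tau\rho$.

At both roots the argument of the Laguerre polynomial equals $\rho$, and $(z_1-z_\lt)(z_2-z_\lt)=\tau\rho$. Hence $F_{u_j,u_k}=F_{zu_j,zu_k}=0$ and $F_{u_j,zu_k}=j!\,k!\,\tau^{\nu+j+k}\rho^\nu L_j^{(\nu)}(\rho)L_k^{(\nu)}(\rho)$. The orthogonality of the Laguerre polynomials gives Eq.~\eref{orth} with
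\begin{eqnarray}
 o_j=j!\,(j+\nu)!\,\tau^{2j+\nu}\,g[1,z],\label{oj}\\
 g[1,z]=-4a\sqrt{\frac{\pi(1\pm a^2)}{n^3}}\exp\left[\frac{a^2}{4n}(\mu_\rt\pm\mu_\lt)^2\pm a^2\beta_\pm^2\right].
\end{eqnarray}
The last line follows from Eqs.~\eref{g2m} and \eref{g2p} by one integration by parts in $x_1-x_2$, which leaves Gaussian integrals. For $D_\W$ the jump of the sign function cancels the contribution of $g_{\rm c}$. Equation~\eref{oj} agrees with the norm given in Ref.~\cite{Kie}, apart from a factor $(-1)^\nu$ for $D_5$.

\end{document}
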